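# HARTOGS' THEOREM FOR FINITELY VALUED FUNCTIONS WITH POLAR SINGULARITIES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(z,w)$ be holomorphic near $D\times\{0\}$, where $D\subset\mathbf C^n$ is a domain. Sadullaev and Chirka proved that if the slices $f(z,\cdot)$, for $z$ in a non-pluripolar set, have single-valued continuations to the plane minus a closed polar set, then $f$ continues to $D\times\mathbf C$ minus a closed pluripolar set. We settle the corresponding problem for branched slices. *The theorem holds for finitely valued continuations*, with no a priori bound on the number of branches. It fails for infinitely valued ones, even with two fixed singular points in the plane. It follows that *a function which is finitely valued with polar singularities in each variable separately is finitely valued on $\mathbf C^N$ outside a closed pluripolar set.*

## §1. Introduction

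For a domain $G\subset\mathbf C^N$, let $\mathcal H(G)$ denote the set of functions holomorphic outside some relatively closed pluripolar subset of $G$. Two functions are identified if they agree off such a subset. These subsets do not disconnect $G$, so $\mathcal H(G)$ is a field, and restriction to a subdomain is injective.

A holomorphic germ $g$ at a point of $G$ has **finite degree over $G$** if it satisfies an equation
$$g^m+a_1g^{m-1}+\cdots+a_m=0,\qquad a_j\in\mathcal H(G). \tag{1.1}$$
The least such $m$ is its **degree**. Equivalently, $g$ continues along every path in the complement of some closed pluripolar set $S\subset G$, and has exactly $m$ branches there. (In one direction, add the zeros of the discriminant to $S$. In the other, take symmetric functions of the branches.)

When $G=\mathbf C$ we write $\delta(g)\in\{1,2,\dots,\infty\}$ for the degree. Algebraic functions have finite degree. So do **algebroid** functions, those for which the $a_j$ are meromorphic on $\mathbf C$. In general a function of finite degree may have uncountably many essential singularities and a Riemann surface of infinite genus.

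For a function $f(z,w)$ put $f_z=f(z,\cdot)$. Hartogs' theorem on continuation in a fixed direction was extended to meromorphic slices by Rothstein [10] and Kazaryan [9]. For arbitrary polar singularities one has the following.

**Theorem A** (Sadullaev–Chirka [12]). *Let $f$ be holomorphic on a polydisk $B\times\Delta\subset\mathbf C^n\times\mathbf C$. If $\delta(f_z)=1$ for all $z$ in a non-pluripolar subset of $B$, then $f$ extends to an element of $\mathcal H(B\times\mathbf C)$.*

This theorem underlies the cross theorems with singularities (see [8]). Its proof uses rapid rational approximation, which by a theorem of Gonchar [5] is possible only for single-valued functions. The following question is therefore left open.

**Problem 1.1.** *Does Theorem A remain true, with a multivalued conclusion, when the slices are allowed to branch?*

For algebraic slices the answer is classical (see [3, Ch. IX]). We know of no earlier result covering slices of arbitrary finite degree. One cannot simply apply Theorem A to the coefficients in (1.1). Only one branch is assumed to depend holomorphically on $z$, and the coefficients can in fact be singular along whole fibres (Example 5.1).

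**Theorem 1.1.** *Let $D\subset\mathbf C^n$ be a domain and let $f$ be holomorphic near $D\times\{0\}$. Suppose $\delta(f_z)<\infty$ for all $z$ in a non-pluripolar set $E\subset D$. Then there are an integer $m$ and a closed pluripolar set $Z\subset D$ with the following properties.*

1. *$\delta(f_z)=m$ for $z\in D-Z$, and $\delta(f_z)<m$ for $z\in Z$.*
2. *$f$ has degree $m$ over $D\times\mathbf C$.*
3. *If $f_z$ is algebroid for all $z\in E$, then the coefficients of the minimal equation of $f$ are meromorphic on $(D-Z)\times\mathbf C$.*

For infinitely valued slices the answer to Problem 1.1 is negative, as Examples 5.2 and 5.3 show. In §4 we deduce the following theorem on separate continuation.

**Theorem 1.2.** *Let $f$ be holomorphic on a polydisk in $\mathbf C^N$, $N\ge2$. Suppose that for each $j$ the restriction of $f$ has finite degree on a non-pluripolar set of lines parallel to the $j$th axis. Then $f$ has finite degree over $\mathbf C^N$.*

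The main step, taken in §2, is a bound on the number of sheets of *every* slice. We bound sheets by means of very small auxiliary polynomials. This device is due to Bishop [2], and was used with exponential growth bounds by Harvey, Lawson and Wermer [6, §2]. We carry the existence of such polynomials from one slice to another by a Gram determinant. It plays the part that Hankel determinants play in Sadullaev's criterion for rapid rational approximation [11]. In §3 the bound is combined with Theorem A and with Yamaguchi's theorem on Robin constants [14].

## §2. The Sheet Theorem

**Definition 2.1.** A **surface over $\mathbf C$** is a connected Riemann surface $R$ with a locally biholomorphic map $\pi:R\to\mathbf C$. Its **number of sheets** is $\sup_w\#\pi^{-1}(w)$. For a holomorphic germ $g$ in one variable, $R(g)$ is the surface of all holomorphic germs obtained from $g$ by continuation in $\mathbf C$. We regard $g$ as a function on $R(g)$.

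**Theorem 2.1.** *Let $f$ be holomorphic on a polydisk $B\times\Delta$. If $\delta(f_z)\le m$ for all $z$ in a non-pluripolar subset of $B$, then $R(f_z)$ has at most $m$ sheets for every $z\in B$.*

We begin with a standard fact. Plurisubharmonic functions are here allowed to be identically $-\infty$.

**Lemma 2.1.** *Let $u_d$ be plurisubharmonic functions on a connected complex manifold, locally uniformly bounded above. If $u_d\to-\infty$ at each point of a set which is not locally pluripolar, then $u_d\to-\infty$ locally uniformly.*

**Proof.** Otherwise a subsequence converges in $L^1_{\rm loc}$ to a plurisubharmonic function $u\not\equiv-\infty$. Along it, $(\limsup u_d)^*=u$. Negligible sets are pluripolar [1], so $\limsup u_d>-\infty$ outside a locally pluripolar set. This contradicts the hypothesis. ∎

Fix $m\geq1$. Let $\mathcal P_d$ be the Hermitian space of polynomials
$$F(w,y)=\sum_{i=0}^d\sum_{j=0}^m c_{ij}w^iy^j,\qquad \|F\|^2=\sum|c_{ij}|^2 .$$
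We use the same norm for polynomials in $w$ alone.

**Definition 2.2.** A holomorphic function $g$ on a disk $\Delta$ has **property $(A_m)$** if there are $F_d\in\mathcal P_d$, $d=1,2,\dots$, with $\|F_d\|=1$ and
$$|F_d(w,g(w))|^{1/d}\longrightarrow0 \tag{2.1}$$
uniformly on some subdisk of $\Delta$.

**Note 2.1.** The functions $\frac1d\log|F_d(\pi,g)|$ are subharmonic and locally uniformly bounded above on $R(g)$. By Lemma 2.1, the convergence (2.1) then holds locally uniformly on all of $R(g)$.

**Lemma 2.2.** *If $\delta(g)\le m$, then $g$ has property $(A_m)$.*

**Proof.** We use approximation on lemniscates, as in Walsh [13]. The function $g$ satisfies an equation (1.1) whose coefficients are holomorphic off a closed polar set $S$. Choose $c\in\Delta-S$ and put $t=1/(w-c)$. In this coordinate $S\cup\{\infty\}$ becomes a compact polar set $L$, and the $a_j$ are holomorphic off $L$, including at $t=\infty$. Choose $\rho\ge1$ so that $L\subset\{|t|<\rho\}$ and so that the disk $K_0=\{|w-c|\le1/(2\rho)\}$ lies in $\Delta$.

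Let $0<\varepsilon<1$. Since $L$ has Chebyshev constant zero, there is a monic polynomial $q(t)$, of some degree $k\geq 1$, with $|q|<\varepsilon^k$ on $L$. Choose a cycle $\gamma$ in $\{|t|<\rho,\ |q|<\varepsilon^k\}-L$ which winds once around each point of $L$. Splitting the Laurent expansion at infinity gives
$$q^la_j=p_{j,l}+r_{j,l},\qquad r_{j,l}(t)=\frac1{2\pi i}\int_\gamma\frac{q(s)^la_j(s)}{t-s}\,ds ,$$
where $p_{j,l}$ is a polynomial of degree at most $kl$. For $|t|\ge2\rho$ we have $|r_{j,l}|\le C_\varepsilon\varepsilon^{kl}$, with $C_\varepsilon$ independent of $l$.

Given $d$, take $l=\lfloor d/k\rfloor$ and set
$$F(w,y)=t^{-kl}\Big(q(t)^ly^m+\sum_{j=1}^mp_{j,l}(t)\,y^{m-j}\Big).$$
Then $F\in\mathcal P_d$. By (1.1),
$$F(w,g)=-t^{-kl}\sum_j r_{j,l}\,g^{m-j},$$
so $|F(w,g)|\le C'_\varepsilon\varepsilon^{kl}$ on $K_0$. The coefficient of $y^m$ in $F$ equals $1$ at $w=c$, so $\|F\|\ge(1+|c|)^{-d}$.

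Now let $F_d$ minimize $\sup_{K_0}|F(w,g)|$ on the unit sphere of $\mathcal P_d$. We have shown that
$$\limsup_{d\to\infty}\ \sup_{K_0}|F_d(w,g)|^{1/d}\le\varepsilon(1+|c|).$$
Since $\varepsilon$ was arbitrary, (2.1) follows. ∎

**Lemma 2.3.** *If $g$ has property $(A_m)$, then $R(g)$ has at most $m$ sheets.*

**Proof.** Suppose $m+1$ distinct germs of $R(g)$ lie over one point. On a suitable closed disk $K$ nearby they give branches $g_0,\dots,g_m$ whose values are pairwise distinct at every point. Write $F_d=\sum_jQ_{d,j}(w)y^j$. By Note 2.1,
$$\sup_K\Big|\sum_{j=0}^mQ_{d,j}\,g_i^{\,j}\Big|^{1/d}\longrightarrow0,\qquad i=0,\dots,m .$$
The Vandermonde matrix $(g_i^{\,j})$ has a bounded inverse on $K$. Hence $\sup_K|Q_{d,j}|^{1/d}\to0$ for each $j$. By Cauchy's estimates, $\|Q\|\le C^d\sup_K|Q|$ for all polynomials $Q$ of degree at most $d$, where $C$ depends only on $K$. Thus $\|F_d\|\to0$, a contradiction. ∎

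The polynomials $F_d$ attached to different slices need not be related to one another. We therefore express $(A_m)$ in a form which involves no choices.

**Definition 2.3.** Fix a closed disk $K\subset\Delta$. Let $T_d:\mathcal P_d\to L^2(K)$ be the map $F\mapsto F(w,g(w))$, and set
$$\Gamma_d(g)=\det(T_d^*T_d).$$
This is the Gram determinant of the $N_d=(d+1)(m+1)$ functions $w^ig^j$.

For $d\ge1$ we have
$$\|T_d\|\le C^d\qquad\text{and}\qquad\Gamma_d(g)\le C^{d^2}, \tag{2.2}$$
where $C$ depends only on $K$, $m$ and a bound for $|g|$ on $K$.

**Lemma 2.4.** *The function $g$ has property $(A_m)$ if and only if $d^{-2}\log\Gamma_d(g)\to-\infty$.*

**Proof.** Suppose $d^{-2}\log\Gamma_d\to-\infty$. The least singular value of $T_d$ is at most $\Gamma_d^{1/(2N_d)}$. So there are $F_d$ of norm $1$ with $\|T_dF_d\|^{1/d}\to0$. This gives (2.1) on any smaller concentric disk.

Conversely, suppose $(A_m)$ holds. Put $e=\lfloor d/2\rfloor$. By Note 2.1 we have $\sup_K|F_e(w,g)|=\varepsilon_e^{\,e}$ with $\varepsilon_e\to0$. Consider the subspace
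$$V=\{p(w)F_e(w,y):\deg p\le e\}\subset\mathcal P_d ,$$
which has dimension $e+1$.

The Mahler measure $M$ of polynomials in one variable is multiplicative, and satisfies $M(p)\le\|p\|\le2^{\deg p}M(p)$. One of the coefficients $Q(w)$ of $F_e$, as a polynomial in $y$, has norm at least $(m+1)^{-1/2}$. Therefore
$$\|pF_e\|\ \ge\ \|pQ\|\ \ge\ M(p)M(Q)\ \ge\ 4^{-e}(m+1)^{-1/2}\|p\| .$$
On the other hand, $\|T_d(pF_e)\|\le C^d\varepsilon_e^{\,e}\|p\|$. So $T_d$ has norm at most $C_1^d\varepsilon_e^{\,e}$ on $V$, and at least $e+1$ of its singular values obey this bound. Estimating the others by (2.2), we get
$$\Gamma_d\le C_2^{d^2}\varepsilon_e^{\,2e(e+1)} .$$
Hence $d^{-2}\log\Gamma_d\to-\infty$. ∎

**Proof of Theorem 2.1.** The number $\Gamma_d(f_z)$ is the squared norm of the vector
$$\bigwedge_{i\le d,\ j\le m}w^if_z^{\,j}\ \in\ \Lambda^{N_d}L^2(K),$$
and this vector depends holomorphically on $z$. So $u_d(z)=d^{-2}\log\Gamma_d(f_z)$ is plurisubharmonic on $B$. By (2.2) these functions are locally uniformly bounded above.

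By Lemmas 2.2 and 2.4, $u_d\to-\infty$ on a non-pluripolar set. By Lemma 2.1, $u_d\to-\infty$ everywhere. Lemma 2.4 now shows that every $f_z$ has property $(A_m)$, and Lemma 2.3 completes the proof. ∎

## §3. The Continuation Theorem

All Riemann domains below are unramified. If $f$ is holomorphic on a Riemann domain over $\mathbf C^n\times\mathbf C$, its **vertical germ** at a point is its germ along the line $z=\text{constant}$.

**Theorem 3.1.** *Let $f$ be holomorphic on a connected Riemann domain $X$ over $\mathbf C^n\times\mathbf C$, and let $m\ge1$. The set of points at which the vertical germ of $f$ has degree at most $m$ is either locally pluripolar or all of $X$.*

Recall that an open Riemann surface is **parabolic** if it has no Green's function. Equivalently, every subharmonic function on it which is bounded above is constant. The next lemma is classical (cf. [7]), and we include a proof.

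**Lemma 3.1.** *Let $R$ be a parabolic surface over $\mathbf C$ with $k<\infty$ sheets. Then the points of $\mathbf C$ with fewer than $k$ preimages form a closed polar set. Consequently every holomorphic function on $R$ satisfies a monic equation of degree $k$ over $\mathcal H(\mathbf C)$.*

**Proof.** The set $O$ of points with $k$ preimages is open and non-empty. If $\partial O$ is polar, then $\mathbf C-\partial O$ is connected, and so equals $O$.

Suppose $\partial O$ is not polar. For some $l<k$, the locally closed set $L$ of points of $\partial O$ with exactly $l$ preimages is not polar. Choose $c\in L$ such that $L$ is non-polar in every neighborhood of $c$. Take a disk $\Delta$ about $c$ so small that the $l$ preimages of $c$ lie in disjoint copies of $\Delta$. These copies are components of $\pi^{-1}(\Delta)$. Since $\Delta$ meets $O$, there is a further component $V$, and $\pi(V)$ does not meet $L$.

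Let $h$ be the Green potential in $\Delta$ of the equilibrium measure of a non-polar compact subset of $L\cap\Delta$. It is positive and bounded, it is harmonic off $L$, and it tends to $0$ at $\partial\Delta$. The function equal to $h\circ\pi$ on $V$ and to $0$ on $R-V$ is then bounded and subharmonic, hence constant. So $V=R$. But then $\pi$ is bounded, which is impossible on a parabolic surface.

For the last assertion, take the elementary symmetric functions of the $k$ values over each point of $O$. ∎

**Lemma 3.2.** *A germ $g$ has $\delta(g)=m<\infty$ if and only if $R(g)$ is parabolic and has $m$ sheets.*

**Proof.** Let $\delta(g)=m$. Choose a closed polar set $S$ off which the minimal polynomial of $g$ has holomorphic coefficients and simple roots. Its roots form an $m$-sheeted covering $Y$ of $\mathbf C-S$, which is connected by irreducibility. Thus $Y\subset R(g)$. The equation persists on the connected set $R(g)-\pi^{-1}(S)$, so this set equals $Y$. As $\mathbf C-S$ is dense, $R(g)$ has $m$ sheets.

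Let $u$ be subharmonic and bounded above on $R(g)$. Its maximum over the fibres of $Y$ is subharmonic and bounded above on $\mathbf C-S$, and so is constant. By the maximum principle $u$ is constant on $Y$. Since $R(g)-Y$ has measure zero, $u$ is constant. Thus $R(g)$ is parabolic.

Conversely, if $R(g)$ is parabolic with $m$ sheets, then $\delta(g)<\infty$ by Lemma 3.1. The first part then gives $\delta(g)=m$. ∎

**Definition 3.1.** Let $f$ be holomorphic near $D\times\{0\}$. Let $\Omega$ be its domain of existence, that is, the Riemann domain of all germs in $n+1$ variables obtained from $f$ by continuation. By Oka's theorem, $\Omega$ is Stein. For $z\in D$, let $\Omega_z$ be the component of the part of $\Omega$ over $\{z\}\times\mathbf C$ which contains the germ of $f$ at $(z,0)$.

Restriction of germs gives a locally biholomorphic map
$$\iota_z:\Omega_z\longrightarrow R(f_z).$$

**Note 3.1.** Let $A$ be a relatively compact subdomain of $\Omega_{z_0}$ containing the base point. For $z$ near $z_0$, translation by $(z-z_0,0)$ in $\Omega$ embeds $A$ into $\Omega_z$. The embedding preserves the coordinate $w$ and the base point.

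**Lemma 3.3.** *The map $\iota_z$ is bijective for all $z$ outside a pluripolar subset of $D$.*

**Proof.** Consider the countably many open subsets of $\Omega$ which project bijectively onto polydisks $B'\times\Delta'$ with rational centers and radii.

Two distinct such sets over the same polydisk carry distinct functions. The slices of these functions coincide only for $z$ in a proper analytic subset of $B'$. If $z$ avoids all these analytic sets, then $\iota_z$ is injective.

On each of the chosen sets expand $f=\sum b_k(z)(w-c)^k$, where $c$ is the center of $\Delta'$. Let $r(z)$ be the radius of convergence, and let $r_*$ be its lower semicontinuous regularization. By [1], $r=r_*$ outside a pluripolar set. By Hartogs' lemma, the series defines a holomorphic function on
$$\{(z,w): z\in B',\ |w-c|<r_*(z)\},$$
so this domain lifts to $\Omega$.

Suppose $z$ also avoids all the sets $\{r\ne r_*\}$. Let $p\in R(f_z)$ lie in the closure of the open set $\iota_z(\Omega_z)$. Choose $\rho>0$ so that the germ $p$ converges on the disk of radius $2\rho$ about $\pi(p)$. The corresponding disk in $R(f_z)$ contains a point $\iota_z(p')$ lying over a rational point $c$ with $|c-\pi(p)|<\rho$. For the expansion at $p'$ we have $r_*(z)=r(z)>\rho$. Hence $p\in\iota_z(\Omega_z)$. The image of $\iota_z$ is therefore open and closed, and $\iota_z$ is onto. ∎

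Let $\lambda(z)$ be the **Robin constant** of $\Omega_z$. It is defined by writing the Green's function with pole at the base point as $-\log|w|+\lambda(z)+o(1)$. We set $\lambda(z)=+\infty$ when $\Omega_z$ is parabolic. We shall use the following result.

**Theorem B** (Yamaguchi [14]). *Let $V\subset\mathbf C$ be a disk. Let $Y$ be a Stein Riemann domain over $V\times\mathbf C$ which contains a one-sheeted neighborhood of $V\times\{0\}$ and has connected fibres over $V$. Then the Robin constant of the fibres is superharmonic on $V$, or identically $+\infty$.*

**Lemma 3.4.** *If $\Omega_z$ is parabolic for all $z$ in a non-pluripolar set, then it is parabolic for all $z\in D$.*

**Proof.** Let $V\subset D$ be a disk in a complex line. The part $\Omega|_V$ of $\Omega$ over $V\times\mathbf C$ is Stein. By Note 3.1, $Y=\bigcup_{z\in V}\Omega_z$ is open in it.

In any one-sheeted bidisk of $\Omega|_V$, each vertical disk either lies in $Y$ or misses $Y$. So the intersection of $Y$ with the bidisk is the product of a plane open set and a disk. Thus $Y$ is locally Stein in $\Omega|_V$, and hence Stein by the theorem of Docquier and Grauert [4]. By Theorem B, $-\lambda$ is subharmonic on $V$.

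By Note 3.1 and exhaustion, $-\lambda$ is upper semicontinuous on $D$. So it is plurisubharmonic. It equals $-\infty$ on a non-pluripolar set, and therefore everywhere. ∎

**Proof of Theorem 3.1.** First let $X=B\times\Delta$ be a polydisk, with $\Delta$ centered at $0$. The set in question has the form $E\times\Delta$. Suppose it is not pluripolar. Then neither is $E$.

By Lemmas 3.2 and 3.3, $\Omega_z$ is parabolic for a non-pluripolar set of $z$. By Lemma 3.4 it is parabolic for all $z\in B$. It follows that $R(f_z)$ is parabolic. Indeed, a Green's function with pole in the image of $\iota_z$ would pull back to a non-constant positive superharmonic function on $\Omega_z$. By Theorem 2.1, $R(f_z)$ has at most $m$ sheets. Lemma 3.2 now gives $\delta(f_z)\le m$ for all $z\in B$.

For general $X$, suppose the set is not locally pluripolar. The case just treated shows that its interior is non-empty and closed. Since $X$ is connected, the set is all of $X$. ∎

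We shall apply Theorem A in the following form.

**Lemma 3.5.** *Let $a$ be holomorphic on an open set $W\subset D\times\mathbf C$, and suppose all its vertical germs have degree $1$. Suppose that every point of $D$ outside a closed pluripolar set $Z$ has a polydisk neighborhood $B\subset D$ for which $W\cap(B\times\mathbf C)$ is connected and contains a polydisk $B\times\Delta'$. Then $a$ extends to an element of $\mathcal H(D\times\mathbf C)$.*

**Proof.** Theorem A, applied on $B\times\Delta'$, gives an element of $\mathcal H(B\times\mathbf C)$. By connectedness it agrees with $a$ on $W\cap(B\times\mathbf C)$. If $B_1$ meets $B_2$, the two extensions agree on a non-empty open subset of $(B_1\cap B_2)\times\mathbf C$, and so they coincide there.

Together the extensions define a holomorphic function off a closed subset of $D\times\mathbf C$. This subset is contained in the union of $Z\times\mathbf C$ and countably many pluripolar sets, so it is pluripolar. ∎

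**Proof of Theorem 1.1.** We may assume that $f$ is defined on a connected neighborhood $U$ of $D\times\{0\}$ whose vertical slices are disks. For some $k$ the set $\{z\in E:\delta(f_z)\le k\}$ is not pluripolar. By Theorem 3.1, $\delta(f_z)\le k$ for all $z\in D$. Put
$$m=\max_{z\in D}\delta(f_z),\qquad Z=\{z\in D:\delta(f_z)<m\}.$$
By Theorem 3.1 again, $Z$ is pluripolar.

By Lemmas 3.2–3.4, every $\Omega_z$ is parabolic. Each $\Omega_z$ also has at most $m$ sheets. For otherwise, by Note 3.1, $\Omega_z$ would have more than $m$ sheets for an open set of $z$, contrary to Lemmas 3.2 and 3.3.

Define
$$W=\{(z,w)\in D\times\mathbf C:\ \Omega_z\text{ has $m$ points over $w$, at which $f$ takes distinct values}\}.$$
By Note 3.1, $W$ is open, and near each of its points the $m$ values are given by holomorphic branches $f_1,\dots,f_m$ of $f$. So the identity
$$\prod_{i=1}^m(y-f_i)=y^m+a_1y^{m-1}+\cdots+a_m \tag{3.1}$$
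defines holomorphic functions $a_1,\dots,a_m$ on $W$.

We next determine the slices $W_z$. If $W_z\ne\emptyset$, then $R(f_z)$ has at least $m$ sheets, so $z\notin Z$. Conversely, let $z\notin Z$. By Lemma 3.1, $f_z$ satisfies a monic equation whose degree is the number of sheets of $\Omega_z$. That number must therefore be $m$, and the equation is the minimal one. In particular its discriminant is not identically zero. Using Lemma 3.1 once more, we conclude that
$$\mathbf C-W_z\ \text{ is a closed polar set for every } z\in D-Z. \tag{3.2}$$
Thus $D-Z$ is the projection of $W$, and so it is open. This proves (1).

By (3.2), the vertical germs of the $a_j$ have degree $1$. Each point of $D-Z$ has a polydisk neighborhood $B$ with $B\times\Delta'\subset W$ for some disk $\Delta'$. The slices $W_z$ are connected, so $W\cap(B\times\mathbf C)$ is connected. Lemma 3.5 gives $a_j\in\mathcal H(D\times\mathbf C)$. On $U\cap W$ the function $f$ is a root of (3.1), so its degree over $D\times\mathbf C$ is at most $m$. Any equation for $f$ over $\mathcal H(D\times\mathbf C)$ is also satisfied by the $m$ distinct continuations $f_i$, so the degree is exactly $m$. This proves (2).

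For (3) we use the theorem of Rothstein and Kazaryan [10], [9]: *a holomorphic function on $B\times\Delta'$ whose slices extend meromorphically to $\mathbf C$ for a non-pluripolar set of $z$ extends meromorphically to $B\times\mathbf C$.*

Let $z\in E-Z$. The irreducible equation of $f_z$ over the meromorphic functions has degree equal to the number of sheets of $R(f_z)$, which is $m$. It therefore coincides with (3.1), and the $a_j(z,\cdot)$ are meromorphic on $\mathbf C$. Now consider the set of points of $D-Z$ having a neighborhood $B$ such that all $a_j$ are meromorphic on $B\times\mathbf C$. This set is open. By the theorem just quoted it is non-empty and closed in $D-Z$. Since $D-Z$ is connected, (3) follows. ∎

## §4. Separate Continuation

**Definition 4.1.** A holomorphic function on a domain in $\mathbf C^N$ is **$j$-finite** if its germs along lines parallel to the $j$th axis have bounded degree. It is **$j$-simple** if all these germs have degree $1$.

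**Note 4.1.** Both properties are preserved by sums and products. Both are also preserved by analytic continuation along arbitrary paths in $\mathbf C^N$. This follows from Theorem 3.1, applied to the domain of existence of the function.

The following lemma is a case of the single-valued cross theorem with singularities (cf. [8]).

**Lemma 4.1.** *A holomorphic function $g$ on a polydisk which is $j$-simple for all $j$ extends to an element of $\mathcal H(\mathbf C^N)$.*

**Proof.** We extend in one variable at a time. Suppose $g$ has been extended holomorphically to $W=(D\times\Delta)-S$. Here $\Delta$ is a disk in the $j$th variable, $D$ is a product of disks and planes, and $S$ is closed and pluripolar.

By Note 4.1, $g$ is $j$-simple on $W$. The set of $z\in D$ with $\{z\}\times\Delta\subset S$ is closed and pluripolar. Moreover $(B\times\Delta)-S$ is connected for every polydisk $B\subset D$. So Lemma 3.5 extends $g$ to an element of $\mathcal H(D\times\mathbf C)$. After $N$ such steps the lemma follows. ∎

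**Proof of Theorem 1.2.** By Theorem 1.1, $f$ is $j$-finite for every $j$.

Let $g$ be any $j$-finite function. Apply (3.1) and (3.2) with $w$ the $j$th variable. They show that inside any given open subset of the domain of $g$ there is a polydisk on which $g$ satisfies a monic equation with $j$-simple coefficients. These coefficients are polynomials in analytic continuations of $g$. By Note 4.1, they are $i$-finite whenever $g$ is, and $i$-simple whenever $g$ is.

Starting from $\mathcal F_0=\{f\}$, we thus obtain finite families $\mathcal F_1,\dots,\mathcal F_N$ of holomorphic functions, on successively smaller polydisks, such that:

(i) each member of $\mathcal F_j$ is $i$-finite for all $i$, and $i$-simple for $i\le j$;

(ii) each member of $\mathcal F_{j-1}$ satisfies a monic equation with coefficients in $\mathcal F_j$.

By Lemma 4.1, $\mathcal F_N\subset\mathcal H(\mathbf C^N)$. By (ii), the restriction of $f$ to the last polydisk is algebraic over $\mathcal H(\mathbf C^N)$. By the identity theorem, the equation holds on the original polydisk. ∎

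We record two further consequences of Theorem 1.1.

**Corollary 4.1.** *Let $f$ be a holomorphic germ at $0\in\mathbf C^N$, $N\geq2$. If its restriction has finite degree on a non-pluripolar set of lines through $0$, then $f$ has finite degree over $\mathbf C^N$.*

**Proof.** Apply Theorem 1.1 to $f(wz,w)$ with $D=\mathbf C^{N-1}$. The map $(z,w)\mapsto(wz,w)$ is biholomorphic off $\{w=0\}$, so it identifies $\mathcal H(D\times\mathbf C)$ with $\mathcal H(\mathbf C^N)$. ∎

**Corollary 4.2.** *Consider a holomorphic system $\dot x=v(x)$ on a domain $D\subset\mathbf C^n$. Suppose that, for a non-pluripolar set of initial values, the components of the solution continue in complex time as finitely valued functions off a closed polar set. Then the same is true for every initial value in $D$, and the number of branches is uniformly bounded.*

**Proof.** Apply Theorem 1.1 to each component of the local flow. ∎

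For example, it suffices to verify the hypothesis for a set of real initial values of positive measure in $\mathbf R^n$.

## §5. Sharpness

**Example 5.1.** *The exceptional set $Z$ can occur.* For $|z|<1/4$ and small $w$, let
$$f(z,w)=\exp\frac1{1+w+\sqrt{(1+w)^2-z}} ,$$
with the principal square root. For $z\ne0$ the slice is algebroid of degree $2$, with branches
$$\exp\frac{1+w\mp\sqrt{(1+w)^2-z}}{z}.$$
Their product is $a_2=\exp(2(1+w)/z)$, which has an essential singularity along the whole fibre $z=0$. The slice $f_0=\exp(1/(2+2w))$ has degree $1$ and is not algebroid.

**Example 5.2.** *The theorem fails for infinitely valued slices with two fixed singular points.* Let $p$ be a universal covering map from the unit disk onto $\mathbf C-\{\pm1\}$ with $p(0)=0$. Let $\tau$ be the branch of $p^{-1}$ on $|w|<1$ with $\tau(0)=0$. By Schwarz's lemma, $|\tau(w)|\le|w|$. Put
$$h(\zeta)=\sum_{k\geq1}\zeta^{k!},\qquad f(z,w)=h(z\tau(w)),\qquad |z|<2,\ |w|<\tfrac12 .$$
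For $|z|\le1$ the slice continues along every path in $\mathbf C-\{\pm1\}$.

Suppose $f$ continued along every path off a closed pluripolar set $S$. Then $S_z$ would be polar for some $z$ with $1<|z|<2$. The function $h(z\zeta)$ would continue along every path in the unit disk which avoids the closed polar set $p^{-1}(S_z)$. This is impossible, since the circle $|\zeta|=1/|z|$ is its natural boundary.

**Example 5.3.** *It also fails for a single logarithmic branch point together with poles.* Let $D=\{|z|<3\}$ and $K_\pm=\{|z\mp1|\le1/2\}$, and let $(q_j)$ be a dense sequence in $\mathbf C$. By Runge's theorem there are polynomials $b_j$ with
$$|b_j-j|<1\ \text{ on } K_-,\qquad |b_j-q_j|<1/j\ \text{ on } K_+ .$$
Choose integers $n_j$ so that the sets $b_j(D)+2\pi in_j$ lie at distance at least $1$ from one another and from the unit disk. Put
$$f(z,w)=\sum_{j\ge1}\frac{2^{-j}}{\log(1+w)-b_j(z)-2\pi in_j},\qquad z\in D,\ |w|<\tfrac12 .$$
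The singularities of the continuation of $f_z$ lie over $-1$ and over the points $e^{b_j(z)}-1$, and each of the latter carries a pole of some branch.

For $z\in K_-$ these points form a discrete set. For $z\in K_+$ they are dense in $\mathbf C$, so $f_z$ does not continue along all paths off any closed polar set. Hence $f$ does not continue along all paths off any closed pluripolar set.

**Example 5.4.** *The bound on the number of sheets requires polar singularities.* With $h$ as in Example 5.2, let $f(z,w)=h(w)+\log(1-zw)$. For $|z|<1$ the surface $R(f_z)$ is the unit disk, which has one sheet. For $|z|>1$ it has infinitely many sheets.
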